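# A short proof of the measure estimates for stationary Fokker–Planck equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Ji, Liu and Yi estimated stationary measures of a Fokker–Planck equation in terms of Lyapunov-like and anti-Lyapunov-like functions. We prove all five of their estimates using only the chain rule, Fubini's theorem and Gronwall's inequality. The proof involves no surface integrals and no geometry of level sets. It also removes the Sobolev regularity of the coefficients, the existence of a density, and the hypothesis on regular values.

*MSC:* Primary 35Q84, 60J60; secondary 37B25.

*Keywords:* Fokker–Planck equation, stationary measure, Lyapunov function, measure estimates.

## 1. Introduction

Let $\mathcal U\subset\mathbb R^n$ be a connected open set, and let
$$
\mathcal L=a^{ij}\partial^2_{ij}+V^i\partial_i
$$
be an operator on $\mathcal U$ with Borel coefficients, where $(a^{ij})$ is positive semidefinite and repeated indices are summed. We study the stationary Fokker–Planck equation $\mathcal L^*\mu=0$. By a *stationary measure* we mean a Borel probability measure $\mu$ on $\mathcal U$ such that $a^{ij},V^i\in L^1_{\rm loc}(\mathcal U,\mu)$ and
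$$
\int_{\mathcal U}\mathcal Lf\,d\mu=0\qquad\text{for all } f\in C_0^\infty(\mathcal U).\tag{1.1}
$$

Huang, Ji, Liu and Yi [4] bounded the mass of such a measure outside compact sets under the hypothesis

**(R)** for some $p>n$, $a^{ij}\in W^{1,p}_{\rm loc}(\mathcal U)$, $V^i\in L^p_{\rm loc}(\mathcal U)$, and $\mu$ has a density $u\in W^{1,p}_{\rm loc}(\mathcal U)$.

The aim of this note is a short proof of their estimates. We do not assume (R). The terminology below is theirs.

**Definition 1.1.** A continuous function $U\ge0$ on $\mathcal U$ is a *compact function* if $U<\rho_M:=\sup U\le\infty$ everywhere and $\{U\le\rho\}$ is compact for each $\rho<\rho_M$. We write $\Omega_\rho=\{U<\rho\}$.

The second condition says that $U\to\rho_M$ at the boundary of $\mathcal U$, including at infinity.

**Definition 1.2.** Let $U\in C^2(\mathcal U)$ be a compact function and let $\rho_m\in(0,\rho_M)$. We call $U$ a *Lyapunov function* with constant $\gamma>0$ if $\mathcal LU\le-\gamma$ on $\{U>\rho_m\}$, and an *anti-Lyapunov function* with constant $\gamma>0$ if $\mathcal LU\ge\gamma$ there. The same inequalities with $\gamma=0$ define *weak Lyapunov* and *weak anti-Lyapunov functions*.

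In [4] the inequalities are imposed on $\mathcal U\setminus\bar\Omega_{\rho_m}$, which contains $\{U>\rho_m\}$. We need them only $\mu$-almost everywhere.

Put $\Gamma=a^{ij}\partial_iU\,\partial_jU\ge0$, and let $h,H$ be nonnegative, locally bounded Borel functions on $[0,\rho_M)$ with
$$
h(U)\le\Gamma\le H(U)\qquad\text{on }\mathcal U.\tag{1.2}
$$
We use the conventions $1/0=\infty$, $1/\infty=0$ and $0\cdot\infty=0$.

The first theorem gives upper bounds.

**Theorem A.** *Let $\mu$ be a stationary measure and let $\rho_0\in(\rho_m,\rho_M)$.*

(a) *If $U$ is a Lyapunov function with constant $\gamma$, then*
$$
\mu(\mathcal U\setminus\Omega_{\rho_0})\le\frac1{\gamma(\rho_0-\rho_m)}\Big(\sup_{(\rho_m,\rho_0)}H\Big)\,\mu(\Omega_{\rho_0}\setminus\Omega_{\rho_m}).
$$

(b) *Under the same hypothesis,*
$$
\mu(\mathcal U\setminus\Omega_\rho)\le\exp\Big(-\gamma\int_{\rho_m}^\rho\frac{dt}{H(t)}\Big),\qquad\rho\in[\rho_m,\rho_M).
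$$

(c) *If $U$ is a weak Lyapunov function and $h>0$ on $[\rho_m,\rho_M)$, then, with $\tilde H(t)=h(t)\int_{\rho_m}^t ds/H(s)$,*
$$
\mu(\mathcal U\setminus\Omega_{\rho_m})\le\mu(\Omega_{\rho_0}\setminus\Omega_{\rho_m})\exp\Big(\int_{\rho_0}^{\rho_M}\frac{dt}{\tilde H(t)}\Big).
$$

The second gives lower bounds.

**Theorem B.** *Let $\mu$ be a stationary measure and let $\rho_m<\rho_0\le\rho<\rho_M$.*

(a) *If $U$ is an anti-Lyapunov function with constant $\gamma$, then, with $\Omega^*_{\rho_m}=\{U\le\rho_m\}$,*
$$
\mu(\Omega_\rho\setminus\Omega^*_{\rho_m})\ge\mu(\Omega_{\rho_0}\setminus\Omega^*_{\rho_m})\exp\Big(\gamma\int_{\rho_0}^\rho\frac{dt}{H(t)}\Big).
$$

(b) *If $U$ is a weak anti-Lyapunov function and $h$ is positive and continuous on $[\rho_m,\rho_M)$, then, with $\tilde H(t)=H(t)\int_{\rho_m}^t ds/h(s)$,*
$$
\mu(\Omega_\rho\setminus\Omega_{\rho_m})\ge\mu(\Omega_{\rho_0}\setminus\Omega_{\rho_m})\exp\Big(\int_{\rho_0}^\rho\frac{dt}{\tilde H(t)}\Big).
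$$

These statements contain Theorems A and B of [4]. Besides (R), that paper assumes in A(b) and B(a) that almost every $\rho\in[\rho_m,\rho_M)$ is a regular value of $U$, and in A(c) that $H$ is continuous.

Lyapunov criteria for stationary measures go back to Has'minskiĭ [3], and were extended to locally integrable drifts by Bogachev and Röckner [2]. The estimates of [4] and the level set method behind them were applied to existence and nonexistence in [5], and to concentration for small noise in [6, 8]. For time-periodic equations see [7].

The proof in [4] rests on an identity between an integral over a Lipschitz domain and an integral over its boundary, and on a formula for the derivative of $\mu(\Omega_\rho)$ at regular values. Critical values then need separate treatment. For A(a), $U$ is approximated by Morse functions. For A(b) and B(a), the estimates are patched together over the intervals of regular values. We replace all of this by one observation: *the image of the measure $\Gamma\mu$ under $U$ has the Lebesgue density $t\mapsto\int_{\Omega_t}\mathcal LU\,d\mu$.* Critical values play no role in this statement or its proof.

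The ingredients have clear precedents. Testing (1.1) with a function of $U$ is a standard device; see [1, Chapter 2] and, for the parabolic equation, [10, Theorem 2.1]. It is typically used with a concave cut-off, and it readily gives bounds of type A(a). Here we let the second derivative of the function be arbitrary and keep the resulting equality. That equality is the boundary identity of [4] integrated over the level. It is also the stationary, averaged form of Tanaka's formula combined with the occupation times formula [9, Chapter VI]. Finally, the Gronwall inequalities in Sections 4 and 5 are integral forms of the differential inequalities in [4]. What this note contributes is their direct derivation.

Section 2 proves the identity and recalls Gronwall's inequality. Section 3 proves A(a), Section 4 proves A(b) and B(a), and Section 5 proves A(c) and B(b).

## 2. Ingredients of the proof

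Fix a stationary measure $\mu$ and a compact function $U\in C^2(\mathcal U)$, and define
$$
g(t)=\int_{\Omega_t}\mathcal LU\,d\mu,\qquad -\infty<t<\rho_M.
$$
The functions $\mathcal LU$ and $\Gamma$ are $\mu$-integrable on each compact set $\{U\le\rho\}$, $\rho<\rho_M$. Hence $g$ is locally bounded and left-continuous, and
$$
g(t)-g(s)=\int_{\{s\le U<t\}}\mathcal LU\,d\mu,\qquad s<t<\rho_M.\tag{2.1}
$$

**Theorem 2.1 (Density identity).** *We have $g\ge0$, and for every Borel function $\psi:(-\infty,\rho_M)\to[0,\infty]$,*
$$
\int_{\mathcal U}\psi(U)\,\Gamma\,d\mu=\int_{-\infty}^{\rho_M}\psi(t)g(t)\,dt.\tag{2.2}
$$

*Proof.* By mollification, (1.1) holds for every $C^2$ function with compact support in $\mathcal U$. First let $\psi$ be continuous with compact support in $(-\infty,\rho_M)$, and set
$$
\Psi(r)=\int_r^{\rho_M}(t-r)\psi(t)\,dt.
$$
Then $\Psi'(r)=-\int_r^{\rho_M}\psi$ and $\Psi''=\psi$. Also $\Psi$ vanishes near $\rho_M$, so $\Psi(U)$ is $C^2$ with compact support. The chain rule gives $\mathcal L(\Psi(U))=\Psi''(U)\Gamma+\Psi'(U)\mathcal LU$. By (1.1) and Fubini's theorem,
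$$
\int_{\mathcal U}\psi(U)\,\Gamma\,d\mu
=\int_{\mathcal U}\mathcal LU(x)\int_{U(x)}^{\rho_M}\psi(t)\,dt\,d\mu(x)
=\int_{-\infty}^{\rho_M}\psi(t)g(t)\,dt.
$$
Thus $g(t)\,dt$ and the image of $\Gamma\mu$ under $U$ coincide as locally finite measures on $(-\infty,\rho_M)$. The latter is nonnegative, so $g\ge0$ almost everywhere, and hence everywhere by left-continuity. Equality of the two measures gives (2.2). $\square$

Let $I\subset[\rho_m,\rho_M)$ be an interval. Taking $\psi=\mathbf 1_I/H$ and $\psi=\mathbf 1_I/h$ in (2.2), and using (1.2), we obtain
$$
\mu(U\in I)\ge\int_I\frac gH\,dt,\tag{2.3}
$$
$$
\mu(U\in I)\le\int_I\frac gh\,dt\qquad\text{if } h>0\text{ on } I.\tag{2.4}
$$

**Lemma 2.1 (Gronwall's inequality).** *Let $y:[a,b]\to[0,\infty)$ be bounded and Borel, let $k:[a,b]\to[0,\infty]$ be Borel, and put $K=\int_a^bk$.*

(i) *If $y(t)\ge y(a)+\int_a^tky$ for all $t$, then $y(b)\ge y(a)e^K$.*

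(ii) *If $K<\infty$ and $y(t)\le y(a)+\int_a^tky$ for all $t$, then $y(b)\le y(a)e^K$.*

*Proof.* In (i) we may replace $k$ by $\min(k,N)$ and let $N\to\infty$ at the end, so assume $K<\infty$. Put $z(t)=y(a)+\int_a^tky$. The absolutely continuous function $z(t)e^{-\int_a^tk}$ has derivative $k(y-z)e^{-\int_a^tk}$ almost everywhere. It is therefore nondecreasing in case (i) and nonincreasing in case (ii). Compare its values at $a$ and $b$. $\square$

**Remark 2.1.** The boundary identity of [4, Theorem 2.1] is not used below. We recall it for comparison, with the argument of [4] in condensed form. Assume (R). Let $D\Subset\mathcal U$ be a finite disjoint union of Lipschitz domains whose boundaries meet in finitely many points, and let $F\in C^2(\bar D)$ equal a constant $c$ on $\partial D$. The field $J^i=V^iu-\partial_j(a^{ij}u)\in L^p_{\rm loc}$ is divergence free and $F-c\in W_0^{1,p/(p-1)}(D)$, so $\int_DJ\cdot\nabla F\,dx=0$. Since $u\mathcal LF=J\cdot\nabla F+\partial_j(ua^{ij}\partial_iF)$, the divergence theorem gives
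$$
\int_Du\,\mathcal LF\,dx=\int_{\partial D}u\,a^{ij}\partial_iF\,\nu_j\,ds,
$$
where $\nu$ is the outward unit normal. For $F=U$ and $D=\Omega_t$, with $t$ a regular value, this expresses $g(t)$ as a surface integral. Theorem 2.1 makes that expression unnecessary.

## 3. Proof of Theorem A(a)

Let $U$ be a Lyapunov function. For $\rho_m<s<t<\rho_M$, (2.1) and $g(t)\ge0$ give $g(s)\ge\gamma\mu(s\le U<t)$. Letting $t\uparrow\rho_M$, we get
$$
g(s)\ge\gamma\,\mu(U\ge s),\qquad s\in(\rho_m,\rho_M).\tag{3.1}
$$
Now apply (2.2) to the indicator function of $(\rho_m,\rho_0)$:
$$
\gamma(\rho_0-\rho_m)\,\mu(U\ge\rho_0)\le\int_{\rho_m}^{\rho_0}g\,dt=\int_{\{\rho_m<U<\rho_0\}}\Gamma\,d\mu\le\Big(\sup_{(\rho_m,\rho_0)}H\Big)\mu(\Omega_{\rho_0}\setminus\Omega_{\rho_m}).\qquad\square
$$

## 4. Proof of Theorem A(b) and Theorem B(a)

*Proof of Theorem A(b).* Put $y(t)=\mu(U\ge t)$. For $t\in[\rho_m,\rho]$, (2.3) and (3.1) give
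$$
y(t)-y(\rho)=\mu(t\le U<\rho)\ge\int_t^\rho\frac{\gamma y}{H}\,ds.
$$
Lemma 2.1(i), with the direction of the interval reversed, yields
$$
1\ge y(\rho_m)\ge y(\rho)\exp\Big(\gamma\int_{\rho_m}^\rho\frac{ds}{H}\Big).\qquad\square
$$

*Proof of Theorem B(a).* Put $y(t)=\mu(\rho_m<U<t)$. For $\rho_m<s<t<\rho_M$, (2.1) and $g(s)\ge0$ give $g(t)\ge\gamma\mu(s\le U<t)$. Letting $s\downarrow\rho_m$, we get $g(t)\ge\gamma y(t)$. By (2.3),
$$
y(t)-y(\rho_0)=\mu(\rho_0\le U<t)\ge\int_{\rho_0}^t\frac{\gamma y}{H}\,ds,\qquad t\in[\rho_0,\rho].
$$
The estimate follows from Lemma 2.1(i). $\square$

## 5. Proof of Theorem A(c) and Theorem B(b)

In both proofs, $y(t)=\mu(\rho_m\le U<t)=\mu(\Omega_t\setminus\Omega_{\rho_m})$.

*Proof of Theorem A(c).* By (2.1), $g$ is nonincreasing on $(\rho_m,\rho_M)$. For $t$ in this interval, (2.3) gives
$$
y(t)\ge\int_{\rho_m}^t\frac gH\,ds\ge g(t)\int_{\rho_m}^t\frac{ds}{H}.\tag{5.1}
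$$
The last integral is positive, so $g/h\le y/\tilde H$. By (2.4),
$$
y(t)-y(\rho_0)\le\int_{\rho_0}^t\frac gh\,ds\le\int_{\rho_0}^t\frac{y}{\tilde H}\,ds,\qquad t\in[\rho_0,\rho_M).\tag{5.2}
$$
If $\int_{\rho_0}^{\rho_M}ds/\tilde H<\infty$, apply Lemma 2.1(ii) on $[\rho_0,t]$ and let $t\uparrow\rho_M$.

If this integral is infinite, there is nothing to prove unless $y(\rho_0)=0$. In that case (5.1) gives $g(\rho_0)=0$, so $g$ vanishes on $[\rho_0,\rho_M)$. The first inequality in (5.2) then gives $y\equiv0$, and both sides of the estimate are zero. $\square$

*Proof of Theorem B(b).* By (2.1), $g$ is now nondecreasing on $(\rho_m,\rho_M)$. For $t$ in this interval, (2.4) gives
$$
y(t)\le\int_{\rho_m}^t\frac gh\,ds\le g(t)\int_{\rho_m}^t\frac{ds}{h}.
$$
The last integral is positive and finite, so $g/H\ge y/\tilde H$. By (2.3),
$$
y(t)-y(\rho_0)\ge\int_{\rho_0}^t\frac gH\,ds\ge\int_{\rho_0}^t\frac y{\tilde H}\,ds,\qquad t\in[\rho_0,\rho].
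$$
The estimate follows from Lemma 2.1(i). $\square$
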